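\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Horseshoes near degenerate singular cycles]{Horseshoes near degenerate singular cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a three-dimensional flow with a heteroclinic cycle between a saddle equilibrium $E$ with real eigenvalues and a saddle periodic solution $P$ with positive multipliers, where $W^u(P)$ is quadratically tangent to $W^s(E)$. Lohse and Rodrigues classified the nearby dynamics by three signs: the cycle is isolated or, under inequalities between the eigenvalues, it is accompanied by a cusp horseshoe or a regular horseshoe. We give a short proof of this theorem. The three horseshoes all come from the two roots of one scalar equation, and the case distinction reduces to one inequality. The argument applies to the return map of the flow, with no truncation. It removes the eigenvalue condition from one case and also yields hyperbolicity.
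\end{abstract}

\maketitle

{\small\noindent\emph{MSC 2020:} 34C37, 37C29, 37D05, 37D45}

\section{Introduction}

\subsection{The object of study}
An \emph{$EP1t$-cycle}, in the terminology of Champneys \emph{et al.}\ \cite{CKKOR}, consists of a hyperbolic equilibrium $E$, a hyperbolic periodic solution $P$ and two connections. One is a branch of the curve $W^u(E)$ that lies in $W^s(P)$. Along the other, the surfaces $W^u(P)$ and $W^s(E)$ have a quadratic tangency. Such a cycle has codimension two. This paper concerns the trajectories that stay near it at the organizing center, that is, before either connection is broken.

\subsection{The results}
We give a new proof of the main theorem of Lohse and Rodrigues \cite[Theorem 6.4]{LR}, stated below as Theorem \ref{main}. It distinguishes five cases. In two of them the cycle is isolated, and in the other three there are horseshoes.

The proof in \cite{LR} follows segments, parabolas, helices and strips through the lowest order terms of the return map. It treats the three horseshoes separately and concludes with theorems of Deng \cite{Deng} and of Conley and Moser \cite{Moser, Wiggins}. We prescribe instead the angle at which a trajectory starts and the height at which it returns. The only unknown is then the angle at which it leaves $P$. This angle solves an equation whose left-hand side is strictly convex or concave, and the two roots give the two strips of the horseshoe. The signs and eigenvalue conditions of the three cases are used only to obtain inequality \eqref{key}, which keeps the roots away from the fold. Smooth linearization provides the coordinates, and no theorem about horseshoes is quoted.

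The proof gives somewhat more than the original statement. The condition $\delta_P\delta_2>1$ imposed in Case 3 of \cite{LR} is not needed. In Case 4 we obtain a cusp horseshoe exactly as defined, whereas \cite{LR} uses a variant in which both horizontal boundaries collapse. Hyperbolicity of the horseshoes, for which \cite[Theorem 6.5]{LR} uses computer algebra, follows in a few lines.

\subsection{State of art}
Singular cycles were studied by Bam\'on \emph{et al.}\ \cite{BLMP}, and isolated cycles with a tangency by Morales and Pac\'ifico \cite{MP}. Unfoldings of $EP1t$-cycles are analysed in \cite{CKKOR} and, with Lin's method, by Knobloch and Rie\ss\ \cite{KR} and Rademacher \cite{Rad}. Cusp horseshoes are due to Deng \cite{Deng}; see also Homburg \emph{et al.}\ \cite{HKK}. We know of no proof of the classification other than the one in \cite{LR}.

Our tools are classical. Writing a return map in \emph{cross form}, and finding orbits by a contraction in a space of sequences, goes back to Shilnikov \cite{Sh}. The same representation is used by Palis and Yoccoz \cite{PY}. The closest model for our argument is the work of Gavrilov and Shilnikov \cite{GS} on quadratic homoclinic tangencies, where signs and a saddle value also decide between trivial dynamics and horseshoes; see \cite{GLM, HW} for tangencies of higher order. The estimates on strips are of the type found in \cite{Moser}. What we add is a cross form for the $EP1t$-cycle that covers all three cases and remains valid down to the cusp point.

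\subsection{Framework of the paper}
Section \ref{setting} lists the hypotheses and Section \ref{local} constructs the return map. Section \ref{cross} puts this map in cross form. The theorem is stated and proved in Section \ref{center}, and Section \ref{conclusion} comments on the eigenvalue conditions.

\section{The setting}\label{setting}
Let $f$ be a $C^\infty$ vector field on a closed three-dimensional manifold $M$. The hypotheses are those of \cite{LR}.
\begin{enumerate}
\item[\textbf{(H1)}] The equilibrium $E$ has eigenvalues $-\lambda_2<-\lambda_1<0<\mu$, with $\lambda_1<\mu$.
\item[\textbf{(H2)}] The periodic solution $P$ has multipliers $e^{-\eta_c}<1<e^{\eta_e}$. They belong to the residual set of \cite{Takens}, for which the Poincar\'e map of $P$ is $C^2$-conjugate to its linear part.
\item[\textbf{(H3)}] $W^u(P)$ and $W^s(E)$ are quadratically tangent along a trajectory $[P\to E]_t$.
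\item[\textbf{(H4)}] A branch $[E\to P]$ of $W^u(E)$ lies in $W^s(P)$.
\end{enumerate}
The cycle $\Gamma$ is the union of $E$, $P$ and the two connections. We denote by $\mathcal X$ the set of these vector fields with the $C^\infty$ topology. As usual, each field is taken together with its cycle, and nearby fields carry the continuation of that cycle. Put
\[
\delta_1=\frac{\lambda_1}{\mu}<1,\qquad \delta_2=\frac{\lambda_2}{\mu},\qquad \sigma=\frac{\delta_2}{\delta_1}>1,\qquad \delta_P=\frac{\eta_c}{\eta_e},\qquad \delta=\delta_1\delta_P .
\]

\begin{definition}
The cycle is \emph{isolated} if it has an open neighbourhood $\mathcal U$ such that every complete trajectory contained in $\mathcal U$ lies in $\Gamma$.
\end{definition}

\section{Local and Transition Maps}\label{local}

\subsection{Local map near $E$}
We use Sternberg's theorem in its finite order form \cite{Sternberg, Sell}. \emph{Let a $C^\infty$ vector field have a hyperbolic equilibrium with real eigenvalues $\kappa_1,\kappa_2,\kappa_3$. There is an integer $N$, locally bounded as a function of the eigenvalues, with the following property. If $\kappa_j\ne\sum_l m_l\kappa_l$ for all $j$ and all integers $m_l\ge0$ with $2\le\sum_l m_l\le N$, then the flow is locally $C^2$-conjugate to its linear part.} Locally only finitely many planes are excluded, so this condition holds on an open and dense set $\mathcal N$ of triples. We assume:
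\begin{enumerate}
\item[\textbf{(G1)}] The eigenvalues of $E$ lie in $\mathcal N$.
\item[\textbf{(G2)}] $[P\to E]_t$ does not lie in the strong stable manifold $W^{ss}(E)$.
\end{enumerate}
Then $E$ has a small neighbourhood $V_E=[-1,1]^3$ with $C^2$ coordinates in which
\[
\dot x=-\lambda_1x,\qquad \dot y=-\lambda_2y,\qquad \dot w=\mu w .
\]
After reflecting and rescaling, $[P\to E]_t$ enters $V_E$ through the interior of the face $\Sigma_E^\inn=\{x=1\}$, and $[E\to P]$ leaves through $\Sigma_E^\out=\{w=1\}$. Writing $q$ for the $y$-coordinate on $\Sigma_E^\out$, the local map is
\begin{equation}\label{PiE}
\Pi_E(y,w)=(x,q),\qquad x=w^{\delta_1},\qquad q=yw^{\delta_2}=yx^{\sigma}\qquad(w>0).
\end{equation}
The same formula extends $\Pi_E$ continuously to $w=0$.

\subsection{Local map near $P$}
Change time near $P$ so that the return time to a cross section is $1$, and transport the coordinates of \textbf{(H2)} along the flow. This gives $C^2$ coordinates on a small neighbourhood $V_P=\RR/\ZZ\times[-1,1]^2$ in which
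\[
\dot\psi=1,\qquad\dot\rho=-\eta_c\rho,\qquad\dot z=\eta_ez .
\]
Reflect and rescale $\rho$ and $z$ so that $[E\to P]$ enters through $\Sigma_P^\inn=\{\rho=1\}$ and $[P\to E]_t$ leaves through $\Sigma_P^\out=\{z=1\}$, both at angle $0$. Writing $\theta$ for the angle on $\Sigma_P^\out$, we have
\begin{equation}\label{PiP}
\Pi_P(\psi,z)=(\theta,\rho),\qquad \theta=\psi-\eta_e^{-1}\ln z \pmod 1,\qquad \rho=z^{\delta_P}\qquad(z>0).
\end{equation}
We take $V_E$ and $V_P$ so small that each connection meets each of them in a single half-trajectory.

\subsection{Transition maps}
Near the two connections the flow defines $C^2$ local diffeomorphisms
\[
\Psi_{EP}:\Sigma_E^\out\to\Sigma_P^\inn,\qquad \Psi_{PE}:\Sigma_P^\out\to\Sigma_E^\inn .
\]
The first sends $(0,0)$ to $(0,0)$, and we put $(a_{11},a_{21})=\partial_x\Psi_{EP}(0,0)$. Let $g(\theta,\rho)$ be the $w$-component of the second. By \textbf{(H3)} and invertibility,
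\[
g(0,0)=g_\theta(0,0)=0,\qquad k:=\tfrac12g_{\theta\theta}(0,0)\ne0,\qquad b_{22}:=g_\rho(0,0)\ne0 .
\]
The signs of $a_{21}$, $k$ and $b_{22}$ are those used in \cite{LR}. Our last assumption, made there along with \textbf{(G2)}, is:
\begin{enumerate}
\item[\textbf{(G3)}] $a_{21}\neq0$; that is, the center-unstable manifold $W^{cu}(E)$ is transverse to $W^s(P)$ along $[E\to P]$.
\end{enumerate}
The first return map is $R=\Psi_{EP}\circ\Pi_E\circ\Psi_{PE}\circ\Pi_P$. It is continuous on the points that reach $\Sigma_E^\inn$ with $w\ge0$. It is injective on those with $w>0$, and sends those with $w=0$ to $p^\star=(0,0)$.

\begin{lemma}\label{generic}
Conditions \textbf{(G1)}--\textbf{(G3)} define an open and dense subset of $\mathcal X$.
\end{lemma}

\begin{proof}
The eigenvalues, the local invariant manifolds and the tangent planes of $W^{cu}(E)$ along $W^u(E)$ vary continuously with $f$. This gives openness.

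For density, take a smooth chart at $E$ in which the linear part is diagonal, $W^s_\loc(E)$ is a coordinate plane and $W^u_\loc(E)$ is the remaining axis. Add a small diagonal linear field multiplied by a cut-off function. This keeps both local manifolds, hence \textbf{(H3)} and \textbf{(H4)}, and achieves \textbf{(G1)}. Next, a small perturbation tangent to $W^s_\loc(E)$, supported in a flow box on $[P\to E]_t$, moves this connection off $W^{ss}(E)$. Finally, a small rotation about $[E\to P]$, supported in a flow box, achieves \textbf{(G3)}.
\end{proof}

\section{The return map in cross form}\label{cross}
In this section $a_{21}>0$ and one of the following holds, numbered as in Theorem \ref{main}:
\begin{center}
\begin{tabular}{ll}
Case 3: & $k>0$ and $b_{22}<0$;\\
Case 4: & $k<0$, $b_{22}>0$ and $\delta<1$;\\
Case 5: & $k>0$, $b_{22}>0$ and $\delta>1$.
\end{tabular}
\end{center}
We consider trajectories that turn $n$ times around $P$. Set
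\[
h=e^{-\eta_en},\qquad r=h^{\delta_P},
\]
and let $|\psi|\le\sqrt h$. The symbols $O$ and $o$ refer to $n\to\infty$ and are uniform in all other variables. We write $A\asymp B$ if $cB\le A\le CB$ for positive constants $c$ and $C$.

\subsection{The two roots}
By \eqref{PiP}, the point of $\Sigma_P^\inn$ with angle $\psi$ and height
\begin{equation}\label{height}
z=he^{\eta_e(\psi-\theta)}
\end{equation}
leaves $V_P$ at $(\theta,re^{\eta_c(\psi-\theta)})$. It therefore reaches $\Sigma_E^\inn$ with $w$-coordinate
\[
W(\psi,\theta)=g\big(\theta,re^{\eta_c(\psi-\theta)}\big).
\]
We want it to leave $V_E$ with a prescribed coordinate $x\in X$, where $X=[0,3h/a_{21}]$ in Cases 3 and 4, and $X=[h/(3a_{21}),3h/a_{21}]$ in Case 5.

\begin{lemma}\label{roots}
For large $n$, the equation $W(\psi,\theta)=x^{1/\delta_1}$ has two $C^1$ solutions $\theta_1(\psi,x)$ and $\theta_2(\psi,x)$, defined for $|\psi|\le\sqrt h$ and $x\in X$. They satisfy $\theta_1(\psi,x)>\theta_2(\psi,x')$ for all $x,x'\in X$, and
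\[
\theta_i=o(1),\qquad \partial_\psi\theta_i=o(1),\qquad x\,\partial_x\theta_i=o(1).
\]
\end{lemma}

\begin{proof}
The second argument of $g$ in the definition of $W$ is $O(r)$, and so are its derivatives. Hence, for a small fixed $\tau>0$, large $n$ and $|\theta|\le\tau$,
\[
1\le W_{\theta\theta}/k\le3,\qquad W_\psi=O(r),\qquad W_\theta(\psi,0)=O(r),\qquad W(\psi,0)=(b_{22}+o(1))r .
\]
Thus $W(\psi,\cdot)$ has a unique critical point $\theta^*=O(r)$, with critical value $W^*=(b_{22}+o(1))r$, and
\begin{equation}\label{fold}
(W-W^*)/k\asymp(\theta-\theta^*)^2\asymp W_\theta^2 .
\end{equation}
Put $w=x^{1/\delta_1}$, a $C^1$ function of $x\geq0$ because $\delta_1<1$. We claim that
\begin{equation}\label{key}
(w-W^*)/k\asymp w+r .
\end{equation}
In Case 3 this holds because $k>0$ and $-W^*\asymp r$. In Case 4 we have $k<0$ and $W^*\asymp r$, while $w=O(h^{1/\delta_1})=o(r)$ since $\delta<1$. In Case 5 we have $k>0$ and $w\asymp h^{1/\delta_1}$, so $r=o(w)$ since $\delta>1$.

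Now $0<w+r=o(1)$. By \eqref{fold} and \eqref{key}, the equation $W=w$ has one root $\theta_1>\theta^*$ and one root $\theta_2<\theta^*$ in $[-\tau,\tau]$. Both are $o(1)$, and at both $|W_\theta|\asymp\sqrt{w+r}$. By the implicit function theorem they are $C^1$, with
\[
\partial_\psi\theta_i=-\frac{W_\psi}{W_\theta}=O(\sqrt r),\qquad x\,\partial_x\theta_i=\frac{w}{\delta_1W_\theta}=O(\sqrt w).\qedhere
\]
\end{proof}

\subsection{The cross form}
On $\Sigma_P^\inn$ we use the rescaled coordinates $(s,t)=(\psi/\sqrt h,\,z/h)$ and the rectangle
\[
Q_n=[-1,1]\times J,\qquad J=[0,2]\ \text{ in Cases 3 and 4},\qquad J=[\tfrac12,2]\ \text{ in Case 5}.
\]

\begin{proposition}\label{crossform}
Let $\eps=1/10$. For large $n$ there are $C^1$ functions $F_i,G_i:Q_n\to\RR$, $i=1,2$, such that
\begin{equation}\label{R}
R\big(s,G_i(s,t)\big)=\big(F_i(s,t),t\big).
\end{equation}
They satisfy $G_1(s,t)<G_2(s,t')$ for all $t,t'\in J$, and
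\begin{equation}\label{est}
\begin{aligned}
|F_i|&\le\eps t,&\qquad |\partial_sF_i|&\le\eps t,&\qquad |\partial_tF_i|&\le\eps,\\
|G_i-1|&\le\eps,& |\partial_sG_i|&\le\eps,& t\,|\partial_tG_i|&\le\eps .
\end{aligned}
\end{equation}
In Cases 3 and 4 we also have $\partial_tF_i(s,0)=\sqrt h\,a_{11}/a_{21}$ for all $s$.
\end{proposition}

\begin{proof}
Follow the point \eqref{height} with $\theta=\theta_i(\psi,x)$, and regard its successive coordinates as functions of $(\psi,x)$. It reaches $\Sigma_E^\inn$ at $(y,x^{1/\delta_1})$, where $y$, $\partial_\psi y$ and $x\partial_xy$ are bounded by Lemma \ref{roots}. It leaves $V_E$ at $(x,q)$, where $q=yx^\sigma$ is $C^1$, with $\partial_xq=O(x^{\sigma-1})$ and $\partial_\psi q=O(x^\sigma)=O(x)$. It then returns at $(\bar\psi,\bar z)=\Psi_{EP}(x,q)$, so
\[
(\bar\psi,\bar z)=x\big((a_{11},a_{21})+o(1)\big),\qquad
\partial_x(\bar\psi,\bar z)=(a_{11},a_{21})+o(1),\qquad
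\partial_\psi(\bar\psi,\bar z)=O(x).
\]
Thus $\bar z$ increases with $x$, and its range over $X$ contains $hJ$. The equations $\psi=\sqrt h\,s$ and $\bar z=ht$ therefore define a $C^1$ function $x(s,t)$ on $Q_n$, with
\[
x\asymp ht,\qquad \partial_tx=O(h),\qquad \partial_sx=O(\sqrt h\,x).
\]
Put $F_i=\bar\psi/\sqrt h$ and $G_i=\exp\big(\eta_e(\sqrt h\,s-\theta_i)\big)$. Then \eqref{R} holds by \eqref{height}, and the order of the $G_i$ follows from that of the $\theta_i$. The chain rule and Lemma \ref{roots} give
\[
\begin{aligned}
F_i&=O(\sqrt h\,t),&\qquad \partial_sF_i&=O(ht),&\qquad \partial_tF_i&=O(\sqrt h),\\
G_i&=1+o(1),& \partial_sG_i&=O(\sqrt h),& t\,\partial_tG_i&=O(|x\,\partial_x\theta_i|)=o(1),
\end{aligned}
\]
which proves \eqref{est}. At $x=0$ we have $\partial_x(\bar\psi,\bar z)=(a_{11},a_{21})$ exactly, and this gives the last assertion.
\end{proof}

\section{Dynamics for the organizing center}\label{center}

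\subsection{Types of horseshoes}
A \emph{horizontal strip} in $Q_n$ is the closed region between the graphs of two Lipschitz functions $u_-<u_+$ from $[-1,1]$ to $J$. Its diameter is $\max(u_+-u_-)$. Its horizontal boundaries are the two graphs, and its vertical boundaries lie in $s=\pm1$. A \emph{vertical strip} is defined in the same way by functions $v_-<v_+$ from $J$ to $[-1,1]$. When $J=[0,2]$, a \emph{vertical cusp} is defined like a vertical strip, except that $v_-(0)=v_+(0)$; the common end point of the two graphs is the \emph{cusp point}. As in \cite{Moser, Wiggins}, a bound on the Lipschitz constants is part of these notions. We take it to be $1/2$.

The next two definitions are those of \cite[Definitions 6.2 and 6.3]{LR}, which follow \cite{Deng}. In both, $H_1$ and $H_2$ are disjoint horizontal strips, $H_2$ lies above $H_1$, the map $R$ is continuous on $H_1\cup H_2$, and $V_i=R(H_i)$. The conditions are required for $i=1,2$ and some $\nu\in(0,1)$.

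\begin{definition}\label{regular}
$R$ is a \emph{regular horseshoe} if $V_1$ and $V_2$ are vertical strips and:
\begin{enumerate}
\item $R$ maps $H_i$ homeomorphically onto $V_i$, and vertical boundaries onto vertical boundaries;
\item for each horizontal strip $H\subset H_1\cup H_2$, the set $R^{-1}(H)\cap H_i$ is a horizontal strip of diameter less than $\nu\diam H$;
\item for each vertical strip $V\subset V_1\cup V_2$, the set $R(V\cap H_i)$ is a vertical strip of diameter less than $\nu\diam V$.
\end{enumerate}
\end{definition}

In particular, $R$ maps the strip $R^{-1}(H_j)\cap H_i$ homeomorphically onto $V_i\cap H_j$, whose vertical boundaries lie in those of $V_i$. This is the form in which (1) is stated in \cite{LR}.

\begin{definition}\label{cusp}
$R$ is a \emph{cusp horseshoe} if $V_1$ and $V_2$ are vertical cusps that meet only in their common cusp point $p^\star$, which lies below $H_1$, and:
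\begin{enumerate}
\item $R$ maps the vertical boundaries of $H_i$ onto those of $V_i$, one horizontal boundary $\ell_i$ to $p^\star$ and the other onto the top of $V_i$, and it maps $H_i\setminus\ell_i$ homeomorphically onto $V_i\setminus\{p^\star\}$;
\item condition (2) of Definition \ref{regular} holds;
\item condition (3) of Definition \ref{regular} holds with vertical cusps at $p^\star$ in place of vertical strips.
\end{enumerate}
\end{definition}

\subsection{The organizing center}

\begin{theorem}\label{main}
For every vector field in the open and dense subset of $\mathcal X$ given by \textbf{(G1)}--\textbf{(G3)}, the dynamics near $\Gamma$ are as follows.
\begin{center}
\upshape
\begin{tabular}{cllll}
Case & $a_{21}$ & $k$ & $b_{22}$ & Dynamics\\ \hline
1 & negative & any & any & Isolated cycle\\
2 & positive & negative & negative & Isolated cycle\\
3 & positive & positive & negative & Cusp horseshoe\\
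4 & positive & negative & positive & Cusp horseshoe if $\delta<1$\\
5 & positive & positive & positive & Regular horseshoe if $\delta>1$\\ \hline
\end{tabular}
\end{center}
In Cases 3--5, under the stated conditions, the horseshoe exists in $Q_n$ for every large $n$. On the set $\Lambda_n$ of points whose full orbit stays in $H_1\cup H_2$, the map $R$ is topologically conjugate to the full shift on two symbols.
\end{theorem}

\begin{proof}
\textbf{Cases 1 and 2.} Take small open discs around the connections in $\Sigma_E^\out$ and $\Sigma_P^\out$. Let $T_{EP}$ and $T_{PE}$ be the tubes of orbit segments, end points included, that run from these discs to $\Sigma_P^\inn$ and $\Sigma_E^\inn$. Let $\mathcal U$ be the union of the tubes and the interiors of $V_E$ and $V_P$. This is an open neighbourhood of $\Gamma$.

A complete trajectory in $\mathcal U$ enters and leaves $V_E$ and $V_P$ only through the tubes. So it has $\rho\ge0$ at the start of $T_{PE}$, $w\ge0$ at the end of $T_{PE}$, and $z\ge0$ at the end of $T_{EP}$. If it uses neither tube, it is $E$ or $P$.

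In Case 1, a trajectory that crosses $V_E$ and leaves with small $x>0$ ends $T_{EP}$ at height $(a_{21}+o(1))x<0$, by \eqref{PiE}. Hence a complete trajectory in $\mathcal U$ that uses $T_{EP}$ has been in $V_E$ for all earlier time, and is $[E\to P]$. One that uses only $T_{PE}$ has $\rho=0$ and $g(\theta,0)=0$. Then $\theta=0$, and it is $[P\to E]_t$.

In Case 2, near the origin we have $g(\theta,\rho)=(k+o(1))\theta^2+(b_{22}+o(1))\rho$. This is negative for $\rho\ge0$ unless $\theta=\rho=0$. Hence a complete trajectory in $\mathcal U$ that uses $T_{PE}$ is $[P\to E]_t$, and one that uses only $T_{EP}$ is $[E\to P]$.

\medbreak
\textbf{Cases 3, 4 and 5.} With the functions of Proposition \ref{crossform}, put
\[
H_i=\{(s,G_i(s,t)):(s,t)\in Q_n\},\qquad V_i=R(H_i)=\{(F_i(s,t),t):(s,t)\in Q_n\}.
\]
Let $Q^0=[-1,1]\times[\frac12,2]$. By \eqref{est}, $H_1\cup H_2\subset Q^0$, and on $Q^0$ all first derivatives of $F_i$ and $G_i$ are at most $2\eps$ in modulus.

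\smallbreak
\emph{Condition (1).} By \eqref{R}, the point $(s,G_i(s,t))$ determines $t$, so $G_i$ is strictly monotone in $t$. Since $R$ is injective off $R^{-1}(p^\star)$, the function $F_i$ is strictly monotone in $s$ when $t>0$. Thus $H_i$ is the horizontal strip between the graphs of $G_i(\cdot,\min J)$ and $G_i(\cdot,2)$, and $H_2$ lies above $H_1$. Likewise $V_i$ is the region between the graphs of $F_i(\pm1,\cdot)$, and $V_1\cap V_2$ has no point with $t>0$.

In Case 5, $V_i$ is a vertical strip. In Cases 3 and 4 we have $F_i(s,0)=0$, so $V_i$ is a vertical cusp at $p^\star$. Its two sides have a common tangent there, by the last assertion of Proposition \ref{crossform}. Condition (1) of the respective definition can now be read off from \eqref{R}, with $\ell_i$ the graph of $G_i(\cdot,0)$.

\smallbreak
\emph{Condition (2).} Let $H\subset H_1\cup H_2$ be bounded by $u_\pm$. The function $t\mapsto t-u_\pm(F_i(s,t))$ is increasing, with difference quotients at least $1/2$. It is nonpositive at $t=\frac12$ and nonnegative at $t=2$, so it has a unique zero $T_\pm(s)\in[\frac12,2]$. The bound on the difference quotients gives
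\[
0<T_+-T_-\le2\diam H,\qquad |T_\pm(s')-T_\pm(s)|\le2\eps|s'-s| .
\]
The point $(s,G_i(s,t))$ is mapped into $H$ exactly when $T_-(s)\le t\le T_+(s)$. Hence $R^{-1}(H)\cap H_i$ is the region between the graphs of $s\mapsto G_i(s,T_\pm(s))$. These graphs are disjoint, have Lipschitz constant at most $\eps+4\eps^2$, and are at most $4\eps\diam H$ apart. So (2) holds with $\nu=1/2$.

\smallbreak
\emph{Condition (3).} Let $V$ be a vertical strip or cusp bounded by $v_\pm$. In the same way, $s\mapsto s-v_\pm(G_i(s,t))$ has a unique zero $S_\pm(t)\in[-1,1]$, and
\[
0<S_+-S_-\le2\diam V,\qquad |S_\pm(t')-S_\pm(t)|\le\eps\,\frac{t'-t}{t}\quad\text{for }0<t<t' .
\]
The set $R(V\cap H_i)$ is the region between the graphs of $\hat v_\pm(t)=F_i(S_\pm(t),t)$. These differ for $t>0$, by at most $4\eps\diam V$. For $0<t<t'$,
\[
|\hat v_\pm(t')-\hat v_\pm(t)|\le\eps(t'-t)+\eps t\,|S_\pm(t')-S_\pm(t)|\le(\eps+\eps^2)(t'-t).
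\]
In Cases 3 and 4, the bound $|\hat v_\pm(t)|\le\eps t$ extends this estimate to $t=0$ and shows that both graphs end at $p^\star$. So (3) holds with $\nu=1/2$.

\smallbreak
\emph{Shift dynamics.} Let $\omega\in\{1,2\}^{\ZZ}$. By \eqref{R}, the orbits with $(s_j,t_j)\in H_{\omega_j}$ for all $j\in\ZZ$ are the sequences in $Q^0$ that satisfy
\[
s_j=F_{\omega_{j-1}}(s_{j-1},t_j),\qquad t_j=G_{\omega_j}(s_j,t_{j+1}).
\]
The right-hand sides define a map of $(Q^0)^{\ZZ}$ into itself that contracts the supremum metric by the factor $4\eps=2/5$. So there is exactly one such orbit. Let $\pi(\omega)=(s_0,t_0)$.

Starting from a fixed sequence, the entry $0$ of the $m$-th iterate depends only on the $\omega_j$ with $|j|\le m$, and lies within $2(2/5)^m$ of $\pi(\omega)$. Hence $\pi$ is continuous. It maps onto $\Lambda_n$, and it is injective because $H_1\cap H_2=\emptyset$. By compactness it is a homeomorphism, and by uniqueness it conjugates the shift to $R|_{\Lambda_n}$.
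\end{proof}

\subsection{Hyperbolicity}

\begin{corollary}
The sets $\Lambda_n$ are uniformly hyperbolic for $R$, and they converge to the point $p^\star$ of $\Gamma$.
\end{corollary}

\begin{proof}
Convergence follows from $\Lambda_n\subset Q_n$. Suppose that $\mathrm DR$ sends $(\xi,\zeta)\neq0$ to $(\bar\xi,\bar\zeta)$ at a point of $\Lambda_n$. Differentiating \eqref{R} gives
\[
\max(|\bar\xi|,|\zeta|)\le\tfrac25\max(|\xi|,|\bar\zeta|).
\]
If $|\xi|\le|\zeta|$, the maximum on the right must be $|\bar\zeta|$, so $|\bar\xi|\le\frac25|\bar\zeta|$ and $|\bar\zeta|\ge\frac52|\zeta|$. Thus $\mathrm DR$ maps the cone $|\xi|\le|\zeta|$ strictly into itself and expands it uniformly. By symmetry, $\mathrm DR^{-1}$ does the same to the cone $|\zeta|\le|\xi|$. These are the hypotheses of the cone criterion for hyperbolicity of a compact invariant set \cite[Corollary 6.4.8]{KH}.
\end{proof}

\section{Concluding Remarks}\label{conclusion}
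Inequality \eqref{key} explains the three horseshoe cases. Up to constants, the fold sits at $w=b_{22}h^{\delta_P}$, while a return to height $h$ requires $w=h^{1/\delta_1}$. In Case 3 every small $w\ge0$ is attained twice, so no eigenvalue condition arises. In Cases 4 and 5 the two powers of $h$ have to be compared, and this is the role of $\delta$.

The inequalities on $\delta$ cannot be reversed. For small $(\theta,\rho)$ with $\rho\geq0$, the signs of Case 4 give $g\le2b_{22}\rho$, and those of Case 5 give $g\ge b_{22}\rho/2$. The return height then satisfies $\bar z\le Cz^\delta$ and $\bar z\ge cz^\delta$, respectively. If $\delta>1$ in Case 4, or $\delta<1$ in Case 5, the height is strictly monotone along orbits near the cycle. So $R$ has no periodic points there, and hence no horseshoe. Like \cite{LR}, we do not treat the resonant value $\delta=1$ in these two cases.

\end{document}
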